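\documentclass[11pt,a4paper]{amsproc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[T1]{fontenc}

\newtheorem{ut}{Theorem}
\newtheorem{up}[ut]{Proposition}
\newtheorem{ul}[ut]{Lemma}
\newtheorem{uobs}[ut]{Observation}
\theoremstyle{definition}
\newtheorem{ur}{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Cdim}{Cdim}
\DeclareMathOperator{\ARC}{ARCdim}
\newcommand{\C}{\mathbb C}
\newcommand{\Ch}{\widehat{\mathbb C}}

\begin{document}

\title[On the conformal dimension of a Suslinian Julia set]{On the conformal dimension \\ of a Suslinian Julia set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}We prove that a postcritically finite Julia set has conformal dimension one exactly when it is Suslinian, and exactly when the map is crochet. This settles the non-hyperbolic case left open by Park. We also answer Lelek's question on countable subsets of Suslinian continua in the plane.
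\end{abstract}

\maketitle

\section{Introduction}

Conformal dimension is a metric invariant which is seldom computable. This paper concerns a setting where its least value can be recognized from topology alone. For a large class of Julia sets, we show that conformal dimension greater than one forces a Cantor set of disjoint continua.

\subsection{Terminology}
By a \textbf{continuum} we mean a compact connected metric space. A compact metric space is \textbf{Suslinian} if every family of disjoint non-degenerate continua in it is countable. A set $A$ \textbf{pierces} $X$ if $A$ meets every non-degenerate continuum in $X$, and $X$ is \textbf{countably pierced} if some countable set pierces it. Countably pierced compacta are clearly Suslinian.

Two metrics $d,d'$ on $X$ are \textbf{quasisymmetrically equivalent} if, for some homeomorphism $\eta$ of $[0,\infty)$, the inequality $d(x,y)\leq t\,d(x,z)$ implies $d'(x,y)\leq \eta(t)d'(x,z)$. The \textbf{conformal dimension} $\Cdim X$ is the infimum of the Hausdorff dimensions of all metrics equivalent to the given one. Restricting to Ahlfors regular metrics gives $\ARC X\geq \Cdim X$. See \cite{mt}.

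Throughout, $f$ is a rational map of degree at least two, $J$ is its Julia set with the spherical metric, and $P$ is the union of the forward orbits of its critical values. The map is
\begin{itemize}
\item \textbf{postcritically finite} if $P$ is finite;
\item \textbf{geometrically finite} if $\overline P\cap J$ is finite;
\item \textbf{semi-hyperbolic} if it has no parabolic cycle and no recurrent critical point in $J$.
\end{itemize}
The first class lies in each of the other two. A postcritically finite map is \textbf{crochet} if $P$ lies in a finite connected forward-invariant graph on which $f$ has zero topological entropy \cite{dhs}.

\subsection{Motivation and main results}
Park \cite{park} proved that a \textit{hyperbolic} postcritically finite map has $\ARC J=1$ if and only if it is crochet. He expected the same when critical points lie in $J$, but the theory of conformal energies behind his proof did not cover that case. We confirm his expectation, and add a condition which does not mention the dynamics.

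\begin{ut}\label{t1}For a postcritically finite rational map $f$ with $J\neq\Ch$, the following are equivalent:
\begin{itemize}
\item[\textnormal{(a)}] $f$ is crochet;
\item[\textnormal{(b)}] $J$ is Suslinian;
\item[\textnormal{(c)}] $\ARC J=1$;
\item[\textnormal{(d)}] $\Cdim J=1$.
\end{itemize}
\end{ut}

The upper bound needs no finite combinatorial model. It allows parabolic cycles, infinite critical orbits in $J$, and disconnected Julia sets.

\begin{ut}\label{t2}Let $f$ be semi-hyperbolic or geometrically finite. If $J$ is Suslinian, then $\ARC J\leq 1$.\end{ut}

The passage from topology to dimension goes through a fact about arbitrary plane compacta.

\begin{ut}\label{t3}A compact set $X\subset\mathbb R^2$ is either countably pierced, or contains pairwise disjoint non-degenerate continua indexed by $2^\omega$. In particular, $X$ is Suslinian if and only if it is countably pierced.\end{ut}

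\subsection{Context and limitations}
Lelek \cite{lel1} asked in 1971 whether every Suslinian continuum is countably pierced. The answer is yes for hereditarily unicoherent continua \cite{lel2}, but Minc \cite{minc} found a counterexample in general. So Theorem \ref{t3} needs the plane. We know of no earlier solution of the plane case.

Its proof adapts an idea of Lipham \cite{lip}, who showed that the closure of a self-entwined plane ray is non-Suslinian (a related argument appears in \cite{bur}). He uses plane separation to split a region into two regions which can both be split again, and obtains a continuum along each branch of the resulting Cantor tree. In \cite{lip} the splitting is kept going by two-sided limit points of the ray. Here it is kept going by the absence of a countable piercing set.

Carrasco Piaggio \cite{car2} proved that well spread \textit{finite} cut sets force conformal dimension one. Semi-hyperbolic polynomials are treated in \cite{car2,kin}, and hyperbolic groups by Carrasco and Mackay \cite{cm}. Our Lemma \ref{key} replaces the finite cut sets by countable piercing sets, with no quantitative assumption on them. Its use of tangents follows Keith and Laakso \cite{kl}. Pilgrim and Thurston \cite{pt} described $\ARC J$ for hyperbolic postcritically finite maps by energies of graph maps, and Nekrashevych \cite{nek} has recently extended that description to subhyperbolic maps. We use neither description. For Theorem \ref{t1} we do rely on the structure theory of Dudko, Hlushchanka and Schleicher \cite{dhs}.

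We prove the converse of Theorem \ref{t2} only for postcritically finite maps. Also, Theorem \ref{t2} does not extend to all plane continua. The comb with teeth at $0,1,\frac12,\frac13,\ldots$ is Suslinian, but it has a square among its tangents, and so its Ahlfors regular conformal dimension is $2$ (see \cite{mt}).

\section{Preliminaries}

\subsection{Crossings}
A closed set $S$ \textbf{separates} $x$ from $y$ in a space $R$ if $x$ and $y$ lie in different components of $R\setminus S$. When $R$ is a rectangle or a sphere, some component of $S$ then separates $x$ from $y$ \cite[\S57]{kur}. A \textbf{crossing} of a rectangle $R$ is a continuum in $R$ which meets the left and right sides.

\begin{up}\label{cross}Let $u,v$ be the endpoints of the left side of a rectangle $R$. A closed set $F\subset R$ which misses the top and bottom sides contains a crossing if and only if it separates $u$ from $v$ in $R$.\end{up}

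\begin{proof}A crossing meets every path in $R$ from the bottom to the top, which gives one direction. Conversely, a component of $F$ separating $u$ from $v$ meets both arcs of $\partial R$ between these points. Hence it meets the left and right sides.\end{proof}

\subsection{Combinatorial modulus}\label{s:mod}
Let $X\subset \C$ be compact and \textbf{uniformly perfect}. The latter means that, for some $c>0$, $X$ meets $B(x,r)\setminus B(x,cr)$ whenever $x\in X$ and $0<r<\diam X$. Every Julia set has this property \cite{mdr}. Rescale so that $\diam X<1$.

Fix a large constant $\lambda$, and then a large constant $a\geq 10$. Choose maximal $a^{-n}$-separated sets $X_n\subset X$, with $X_0\subset X_1\subset\cdots$. Let $G_n$ be the graph on $X_n$ in which two vertices are adjacent if the balls of radius $\lambda a^{-n}$ about them meet in $X$. Adjacent vertices are less than $2\lambda a^{-n}$ apart.

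Let $p\geq 1$. A function $\rho:X_n\to[0,\infty)$ is \textbf{admissible} for a family $\Gamma$ of paths in $G_n$ if its sum over the vertices of each path of $\Gamma$ is at least $1$. Let $\Mod_p\Gamma$ be the minimum of $\sum\rho^p$ over all admissible $\rho$. Taking a pointwise maximum of admissible functions shows that
\begin{equation}\label{sub}\textstyle\Mod_p\Gamma\leq\sum_i\Mod_p\Gamma_i\end{equation}
if each path of $\Gamma$ contains a path of some $\Gamma_i$.

For $x\in X_n$, let $\Gamma(x,n,k)$ consist of the paths in $G_{n+k}$ which join $B(x,a^{-n})$ to the complement of $B(x,2a^{-n})$. Put
$$M_k=\sup\{\Mod_p\Gamma(x,n,k):n\geq 0,\ x\in X_n\}.$$
Each $M_k$ is finite, because the indicator of $X_{n+k}\cap B(x,a^{-n})$ is admissible.

We need one direction of a theorem of Carrasco Piaggio \cite{car1}, also found by Keith and Kleiner. See \cite{mur} for another proof.

\begin{up}\label{crit}If $\liminf_{k\to\infty}M_k=0$, then $\ARC X\leq p$.\end{up}

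Fix $k_0$ with $2\lambda a^{-k_0}\leq 1$. If $k\geq k_0$, then a path of $\Gamma(x,n,k)$ which is stopped at its first vertex outside $B(x,2a^{-n})$ stays in $B(x,3a^{-n})$. So this family has a minimizing function supported in $B(x,3a^{-n})$.

\subsection{Pullbacks of discs}
The next statement is Ma\~n\'e's theorem \cite{man,st}, made uniform by compactness of $J$. Diameters in it are spherical.

\begin{up}\label{mane}If $f$ is semi-hyperbolic, then there are $r_0>0$, an integer $D$, and numbers $\varepsilon_n\to0$ with the following property. Whenever $B$ is an open round disc which meets $J$ and has diameter at most $r_0$, each component $W$ of $f^{-n}(B)$ is simply connected, $\diam W\leq\varepsilon_n$, and $f^n:W\to B$ has degree at most $D$. By decreasing $r_0$, one can make $\sup_n\varepsilon_n$ as small as desired.\end{up}

\subsection{Collapsing the Fatou components}
Let $f$ be postcritically finite with $J\neq\Ch$. Consider the smallest closed equivalence relation on $\Ch$ for which each Fatou component lies in one class. Let $\pi:\Ch\to Y$ be the quotient map, and fix a metric on the compact space $Y$. There is a continuous map $\bar f:Y\to Y$ with $\pi\circ f=\bar f\circ\pi$. The following combines the first two theorems of \cite[\S\S1.2--1.3]{dhs}.

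\begin{up}\label{dhs}
\textnormal{(i)} There is a finite open cover $\mathcal U$ of $Y$ such that the diameters of the components of $\bar f^{-n}(U)$, $U\in\mathcal U$, tend to $0$ uniformly as $n\to\infty$.

\textnormal{(ii)} The map $f$ is crochet if and only if $Y$ is a point, and if and only if every two points of $P$ are joined by a path whose intersection with $J$ is countable.
\end{up}

\subsection{Notation}
We identify $\mathbb R^2$ with $\C$. The open Euclidean disc is written $B(x,r)$, and $\mathbb D=B(0,1)$. The spherical metric is $\chi$. The sets of finite and infinite binary sequences are $2^{<\omega}$ and $2^\omega$. We write $\sigma^\frown i$ for $\sigma$ followed by $i$, and $\tau|n$ for the initial segment of $\tau$ of length $n$.

\section{Plane sets that are not countably pierced}

In this section we prove Theorem \ref{t3}. Let $R,u,v$ be as in Proposition \ref{cross}, with interiors and boundaries taken relative to $R$. Let $F\subset R$ be closed and miss the top and bottom sides. Call $F$ \textbf{thick} if for every countable set $A$ there is a crossing in $F\setminus A$.

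For $x,y\in R$, write $x\sim y$ if there is a countable set $A$ such that no compact subset of $F\setminus A$ separates $x$ from $y$ in $R$. We call such an $A$ a \textbf{witness}. By Proposition \ref{cross}, $F$ is thick if and only if $u\not\sim v$.

\begin{uobs}\label{closed}The relation $\sim$ is a closed equivalence relation on $R$.\end{uobs}

\begin{proof}It is reflexive and symmetric. Suppose $A$ witnesses $x\sim y$ and $A'$ witnesses $y\sim z$. A compact set which misses $y$ and separates $x$ from $z$ must separate $y$ from one of them. So $A\cup A'\cup\{y\}$ witnesses $x\sim z$.

Now suppose $A_n$ witnesses $x_n\sim y_n$, where $x_n\to x$ and $y_n\to y$. The complementary components of a compact subset of $R$ are open. Hence a compact set separating $x$ from $y$ also separates $x_n$ from $y_n$ for large $n$. So $\bigcup_nA_n$ witnesses $x\sim y$.\end{proof}

\begin{ul}\label{split}Every thick set contains two disjoint thick sets.\end{ul}

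\begin{proof}Let $F$ be thick. The classes of $u$ and $v$ are disjoint and compact, so they have open neighborhoods $U$ and $V$ with disjoint closures. We show that $F\cap\overline U$ is thick. The argument for $F\cap \overline V$ is symmetric.

Let $A$ be countable. For each $z\in R\setminus U$ we have $z\not\sim u$, so some compact $S_z\subset F\setminus A$ separates $u$ from $z$. Let $O_z$ be the component of $z$ in $R\setminus S_z$. Finitely many of the $O_z$ cover $R\setminus U$. Let $S$ be the union of the corresponding sets $S_z$, and let $O$ be the component of $u$ in $R\setminus S$.

The set $O$ misses each of the chosen $O_z$, and therefore $O\subset U$. Thus $v\notin\overline O$, and $\partial O$ separates $u$ from $v$. Moreover
$$\partial O\subset S\cap\overline U\subset (F\cap\overline U)\setminus A.$$
By Proposition \ref{cross}, $\partial O$ contains a crossing.\end{proof}

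\begin{proof}[Proof of Theorem \ref{t3}]Choose $h$ with $X\subset(-h,h)^2$. A non-degenerate continuum in $X$ has a non-degenerate projection to one of the axes. By the cut wire theorem \cite[Theorem 5.2]{nad}, it contains a crossing of a rectangle $[\alpha,\beta]\times[-h,h]$ with $\alpha<\beta$ rational, possibly after the coordinates are interchanged. There are only countably many such rectangles. So if $X$ is not countably pierced, then $F_\varnothing=X\cap R$ is thick for one of them.

Repeated use of Lemma \ref{split} gives thick sets $F_\sigma$, $\sigma\in2^{<\omega}$, such that $F_{\sigma^\frown0}$ and $F_{\sigma^\frown1}$ are disjoint subsets of $F_\sigma$. Given $\tau\in2^\omega$, pick a crossing in each $F_{\tau|n}$. A subsequence of these converges in the Hausdorff metric to a crossing $K_\tau\subset\bigcap_nF_{\tau|n}$. The continua $K_\tau$ are non-degenerate and pairwise disjoint.\end{proof}

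\section{Sets whose blow-ups are countably pierced}

Let $X$ be as in Section \ref{s:mod}. A \textbf{blow-up} of $X$ is a Hausdorff limit of sets
$$r_s^{-1}(X-x_s)\cap\overline{\mathbb D},$$
where $x_s\in X$ and $(r_s)$ is a bounded sequence of positive numbers. Fix $p>1$.

We begin with a form of the familiar estimate that a point has zero $p$-capacity.

\begin{ul}\label{point}There is a constant $C_0=C_0(a)$ with the following property. Let $y\in\C$, $n\geq0$, $j\geq1$ and $k\geq j+1+k_0$. Let $\Lambda$ be the family of paths in $G_{n+k}$ which have diameter at least $a^{-n}$ and meet $B(y,a^{-n-j})$. Then
$$\Mod_p\Lambda\leq C_0\,j^{1-p}\max_{2\leq l\leq j+1}M_{k-l}.$$\end{ul}

\begin{proof}Fix $i\in\{1,\ldots,j\}$ and put $t_i=a^{-n-i}$. Let $W_i$ be the set of $w\in X_{n+i+1}$ with $0.9\,t_i<|w-y|<2.1\,t_i$. Its size is bounded by some $C_0(a)$.

Let $\gamma\in\Lambda$. It has a vertex in $B(y,t_i)$, and a vertex $z$ with $|z-y|\geq a^{-n}/2\geq5t_i$. Its steps are shorter than $t_i/a$, so it also has a vertex $z'$ with $t_i\leq|z'-y|<2t_i$. Choose $w\in X_{n+i+1}$ with $|z'-w|<t_i/a$. Then $w\in W_i$, and the part of $\gamma$ between $z'$ and $z$ belongs to $\Gamma(w,n+i+1,k-i-1)$.

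For each $w\in W_i$, take a minimizing function for this last family which is supported in $B(w,3t_i/a)$. Their maximum $\rho_i$ is admissible for $\Lambda$. It satisfies $\sum\rho_i^p\leq C_0M_{k-i-1}$, and it is supported in the annulus
$$\{\zeta:0.6\,t_i<|\zeta-y|<2.4\,t_i\}.$$
These annuli are pairwise disjoint because $a\geq10$. So the admissible function $\rho=(\rho_1+\cdots+\rho_j)/j$ satisfies $\sum\rho^p\leq C_0j^{-p}\sum_{i=1}^jM_{k-i-1}$.\end{proof}

\begin{ul}\label{key}If every blow-up of $X$ is countably pierced, then $\ARC X\leq1$.\end{ul}

\begin{proof}Since $p>1$ is arbitrary, by Proposition \ref{crit} it is enough to prove $M_k\to0$. Suppose this fails. Then there are $k_s\to\infty$ with $M_{k_s}>0$ such that, for each fixed $l\geq0$,
\begin{equation}\label{good}M_{k_s-l}\leq2M_{k_s}\quad\text{for all large }s.\end{equation}
Indeed, if $(M_k)$ is bounded, take a subsequence converging to its upper limit. If it is unbounded, take indices at which it exceeds all earlier terms.

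Choose $n_s$ and $x_s\in X_{n_s}$ so that $\Gamma_s=\Gamma(x_s,n_s,k_s)$ has modulus greater than $M_{k_s}/2$. Put $T_s(z)=a^{n_s}(z-x_s)$. After passing to a subsequence, the sets $T_s(X)\cap\overline{B(0,3)}$ converge to a set $Z$. This is a dilate of a blow-up, so it is pierced by a set $\{z_1,z_2,\ldots\}$. Choose integers $j_m\geq1$ with
$$C_0\,j_m^{1-p}\leq2^{-m-2},$$
and let $U_m=B(z_m,a^{-j_m})$.

We claim that there is an $m_0$ with the following property: if $s\geq m_0$, and $\gamma\in\Gamma_s$ lies in $B(x_s,3a^{-n_s})$, then $T_s(\gamma)$ meets $U_1\cup\cdots\cup U_{m_0}$. Otherwise, for every $m$ there are $s(m)\geq m$ and such a path $\gamma_m$ for which $T_{s(m)}(\gamma_m)$ misses $U_1\cup\cdots\cup U_m$. A subsequence of these finite sets converges to a compact set $K\subset Z$ with $\diam K\geq1$. The rescaled steps are shorter than $2\lambda a^{-k_{s(m)}}$, which tends to $0$, so $K$ is connected. But $K$ misses every open set $U_m$, and hence every $z_m$. This contradiction proves the claim.

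So for large $s$, each path of $\Gamma_s$ contains a path of diameter at least $a^{-n_s}$ which meets one of the discs
$$B\big(T_s^{-1}(z_m),a^{-n_s-j_m}\big),\qquad m\leq m_0.$$
Only finitely many $j_m$ are involved. Hence \eqref{sub}, Lemma \ref{point} and \eqref{good} give, for large $s$,
$$\frac{M_{k_s}}2<\Mod_p\Gamma_s\leq\sum_{m=1}^{m_0}2^{-m-2}\cdot2M_{k_s}<\frac{M_{k_s}}2,$$
which is absurd.\end{proof}

\begin{ur}By Theorem \ref{t3}, it suffices that every blow-up be Suslinian. For example, suppose that the balls of $X$, rescaled to unit radius, have uniformly bi-Lipschitz embeddings into $X$. Then every blow-up embeds in $X$, by the Arzel\`a--Ascoli theorem. So every Suslinian, uniformly perfect, approximately self-similar plane compactum has $\ARC X\leq1$.\end{ur}

\section{Proof of Theorem \ref{t2}}

Suppose $J$ is Suslinian. Then $J\neq\Ch$, and we may choose coordinates with $J\subset\C$. The Euclidean and spherical metrics are bi-Lipschitz equivalent on $J$. By Theorem \ref{t3}, $J$ is countably pierced. By Lemma \ref{key}, it remains to prove the same for its blow-ups. The rescalings below are standard in the subject.

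Given $x_s\in J$ and a bounded sequence $r_s>0$, define
$$L(x_s,r_s)=\{z\in\C:\dist(x_s+r_sz,J)/r_s\to0\}.$$
This set contains the corresponding blow-up, and it can only grow on passing to a subsequence. So we may pass to subsequences freely, and we must show that $L(x_s,r_s)\cap\overline{\mathbb D}$ is countably pierced. We use three simple facts.
\begin{enumerate}
\item[(A)] If a non-constant meromorphic function on a domain maps a subset $Z$ of that domain into a countably pierced set, then $Z$ is countably pierced. This holds because the fibers of the function are discrete.
\item[(B)] Suppose $f^{n_s}(x_s+r_sz)\to g(z)$ locally uniformly on a domain $O$. Then $g$ maps $L(x_s,r_s)\cap O$ into $J$. If instead $(f^{n_s}(x_s+r_sz)-y_s)/t_s\to g(z)$, then $g$ maps this set into $L(y_s,t_s)$. Both statements follow from $f(J)\subset J$.
\item[(C)] If $r_s\not\to0$, then along a subsequence $L(x_s,r_s)$ is a similar copy of $J$, and so it is countably pierced.
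\end{enumerate}
In view of (C), assume $r_s\to0$.

\subsection*{The semi-hyperbolic case}
Take $\delta>0$ so small that Proposition \ref{mane} applies to the discs $B(y,\delta)$, $y\in J$, that their pullbacks lie in $\C$, and that $|f'|$ is bounded on them by some $H\geq1$. For large $s$, let $n_s$ be the largest $n$ such that
$$f^i(B(x_s,2r_s))\subset B(f^i(x_s),\delta)\quad\text{for all }i\leq n.$$
It is finite because $x_s\in J$. Put $g_s(z)=f^{n_s}(x_s+r_sz)-f^{n_s}(x_s)$. Maximality of $n_s$ gives
\begin{equation}\label{big}\textstyle\sup_{B(0,2)}|g_s|\geq\delta/H.\end{equation}

By Proposition \ref{mane}, $g_s$ is a proper map of degree at most $D$ from a simply connected domain $W_s\supset B(0,2)$ onto $B(0,\delta)$. Write $g_s=\delta\, b_s\circ\psi_s$. Here $\psi_s:W_s\to\mathbb D$ is conformal, $b_s$ is a Blaschke product of degree at most $D$, and both fix $0$. Along a subsequence, $f^{n_s}(x_s)\to w$, $b_s\to b$ on $\mathbb D$, and $\psi_s\to\psi$ on $B(0,2)$. The limit $b$ is a finite Blaschke product vanishing at $0$, so it is not constant.

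Suppose $\psi$ is constant. Then $\psi_s'(0)\to0$, so by Koebe's one-quarter theorem $W_s$ contains a disc $B(0,R_s)$ with $R_s\to\infty$. The Schwarz lemma gives $|g_s(z)|\leq\delta|z|/R_s$, contrary to \eqref{big}. So $w+\delta\, b\circ\psi$ is not constant, and (A) and (B) finish this case.

\subsection*{The geometrically finite case}
Every cycle in $J$ is repelling or parabolic, and every infinite critical orbit converges to an attracting or parabolic cycle \cite{mcm}. Some point of $P$ lies in the Fatou set, and we take it to be $\infty$. Let $Q$ be the union of $\overline P$ and a repelling cycle of period at least three. Then $Q$ is closed and forward invariant, and $Q\cap J$ is finite.

Near a parabolic point, $J$ is tangent to the finitely many repelling directions. The orbits which converge to the point without landing on it are tangent to the attracting directions \cite[\S10]{mil}.

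\medskip

\textit{First step: $L(e,r_s)$ is countably pierced, along a subsequence, if $e\in J$ is preperiodic.} Let $f^k(e)=e'$ be periodic, and let $d$ be the local degree of $f^k$ at $e$. Then $(f^k(e+r_sz)-e')/r_s^d\to cz^d$ with $c\neq0$. By (A) and (B), we may therefore assume that $e$ is periodic.

If $e$ is parabolic, then $L(e,r_s)$ lies in finitely many half-lines, and these are countably pierced. Suppose $e$ is repelling, with period $q$ and multiplier $\mu$. By Koenigs' theorem, $f^{qn}(e+z/\mu^n)$ converges locally uniformly on $\C$ to a non-constant meromorphic function $\Phi$. Choose $n_s$ with $1\leq|\mu|^{n_s}r_s<|\mu|$. Along a subsequence $\mu^{n_s}r_s\to c\neq0$, and $f^{qn_s}(e+r_sz)\to\Phi(cz)$. Apply (A) and (B).

\medskip

\textit{Second step: the same holds for $L(x_s,r_s)$ if $\dist(x_s,Q)=O(r_s)$.} We may assume $x_s\to e\in Q\cap J$. The point $e$ is preperiodic. We have $|x_s-e|=O(\dist(x_s,Q))$. This is clear if $e$ is isolated in $Q$. Otherwise $e$ is parabolic, and it holds because $J$ and $Q$ approach $e$ in different directions. So $(x_s-e)/r_s$ converges along a subsequence, and then $L(x_s,r_s)$ is a translate of $L(e,r_s)$.

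\medskip

\textit{Third step: the general case.} Consider the inequality
\begin{equation}\label{far}\dist(f^n(x_s),Q)>16\,r_s|(f^n)'(x_s)|.\end{equation}
If it holds, then $f^n$ has an inverse branch through $x_s$ on the disc of radius $\dist(f^n(x_s),Q)$ about $f^n(x_s)$. This branch omits $\infty$, because $\infty\in Q$. By Koebe's theorem its image contains $B(x_s,4r_s)$. So $f^n$ is univalent on $B(x_s,4r_s)$ and omits $Q$ there. By Montel's theorem, \eqref{far} fails for some least $n=n_s$. If $n_s=0$ infinitely often, the second step applies. Assume $n_s\geq1$, and put
$$y_s=f^{n_s-1}(x_s),\qquad t_s=r_s|(f^{n_s-1})'(x_s)|.$$
The sequence $t_s$ is positive, and it is bounded by \eqref{far}. The maps
$$z\mapsto(f^{n_s-1}(x_s+r_sz)-y_s)/t_s$$
are univalent on $B(0,4)$, fix $0$, and have derivative of modulus $1$ there. A subsequence converges to a univalent map. By (A) and (B), it suffices to show that $L(y_s,t_s)$ is countably pierced. By (C), we may assume $t_s\to0$.

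Let $d=\deg f$. Write $f(y_s+t_sz)-f(y_s)=\sum_{j\geq1}c_{s,j}z^j$, and let $t_s'=\max_{j\leq d}|c_{s,j}|$. Then $t_s'\to0$. The first $d$ derivatives of $f$ have no common zero on $J$, so $t_s'\geq c\,t_s^d$ for some $c>0$. The terms with $j>d$ sum to $O(t_s^{d+1})$ on compact sets. Hence a subsequence of $(f(y_s+t_sz)-f(y_s))/t_s'$ converges to a non-constant polynomial. By (B), this polynomial maps $L(y_s,t_s)$ into $L(f(y_s),t_s')$. Finally, the failure of \eqref{far} at $n_s$ says that
$$\dist(f(y_s),Q)\leq16|c_{s,1}|\leq16t_s'.$$
So the second step applies to $L(f(y_s),t_s')$, and (A) finishes the proof of Theorem \ref{t2}. \hfill$\blacksquare$

\section{Proof of Theorem \ref{t1}}

Let $f$ be postcritically finite with $J\neq\Ch$. In this section, diameters on the sphere are spherical. The set $J$ is a non-degenerate continuum, so $1\leq\Cdim J\leq\ARC J$. This gives (c)$\Rightarrow$(d), and together with Theorem \ref{t2} it gives (b)$\Rightarrow$(c). The next lemma gives (a)$\Rightarrow$(b).

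\begin{ul}\label{cro}If $f$ is crochet, then $J$ is countably pierced.\end{ul}

\begin{proof}By Proposition \ref{dhs}(ii), finitely many paths form a locally connected continuum $G\supset P$ with $G\cap J$ countable. It is non-degenerate, since $f$ has at least two critical values. Let $A=\bigcup_{n\geq0}f^{-n}(G\cap J)$. This set is countable.

Take $r_0$ and $\varepsilon_n$ from Proposition \ref{mane}. The components of $\Ch\setminus G$ are simply connected. Since $G$ is locally connected, only finitely many have diameter greater than $r_0/3$, and their Riemann maps extend continuously to $\overline{\mathbb D}$ \cite[\S\S17, 19]{mil}. Hence there is an $N$ such that each component is a union of at most $N$ connected sets of diameter at most $r_0/3$.

Let $K\subset J\setminus A$ be a continuum, and let $n\geq1$. Then $f^n(K)$ lies in one component $\Omega$ of $\Ch\setminus G$. Since $\Omega$ is simply connected and misses $P$, there is an inverse branch $h$ of $f^n$ on $\Omega$ with $h(f^n(K))=K$. So $K$ is covered by at most $N$ sets $h(E)$, where $E$ is connected, meets $J$, and has diameter at most $r_0/3$. By Proposition \ref{mane}, each $h(E)$ has diameter at most $\varepsilon_n$. As $K$ is connected, $\diam K\leq N\varepsilon_n$. Letting $n\to\infty$ shows that $K$ is a point.\end{proof}

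To prove (d)$\Rightarrow$(a), assume from now on that $f$ is not crochet. By Proposition \ref{dhs}(ii), $Y$ is not a point. We will find uncountably many disjoint continua in $J$ among the level sets of a H\"older function.

\begin{ul}\label{hol}There is a non-constant H\"older function $\varphi:\Ch\to\mathbb R$ which is constant on each Fatou component.\end{ul}

\begin{proof}Choose $0<\varepsilon<\diam Y$ so that every subset of $Y$ of diameter at most $\varepsilon$ lies in a member of $\mathcal U$. By Proposition \ref{dhs}(i), there is an $m\geq1$ such that for all connected $E\subset\Ch$,
\begin{equation}\label{exp}\diam\pi(f^m(E))\leq\varepsilon\quad\Longrightarrow\quad\diam\pi(E)\leq\varepsilon/3.\end{equation}

Let $R_0=\Ch\times\Ch$. For $n\geq1$, let $R_n$ consist of the pairs of points which lie in a common connected set $E$ with $\diam\pi(f^{(n-1)m}(E))\leq\varepsilon$. These relations are reflexive and symmetric. Applying \eqref{exp} to the images under $f^{(n-1)m}$ of a chain of three connected sets gives $R_{n+1}\circ R_{n+1}\circ R_{n+1}\subset R_n$. By Frink's metrization lemma \cite[Lemma 6.12]{kel}, there is a pseudometric $\Delta$ on $\Ch$ with
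$$R_n\subset\{\Delta<2^{-n}\}\subset R_{n-1}\qquad(n\geq1).$$

Pick $x_0,y_0$ whose images in $Y$ are more than $\varepsilon$ apart, and let $\varphi=\Delta(x_0,\cdot)$. Since $(x_0,y_0)\notin R_1$, we have $\varphi(y_0)\geq1/4>\varphi(x_0)$. If $E$ is a Fatou component, then so is each of its forward images, and $\pi$ collapses them to points. So $E\times E\subset R_n$ for all $n$, and $\varphi$ is constant on $E$.

Choose $\delta>0$ so that $\diam E\leq\delta$ implies $\diam\pi(E)\leq\varepsilon$. Let $H>2$ be a Lipschitz constant of $f^m$. If $\chi(x,y)\leq\delta H^{1-n}$, then a shortest arc from $x$ to $y$ shows that $(x,y)\in R_n$. Hence $|\varphi(x)-\varphi(y)|<2^{-n}$. So $\varphi$ is H\"older with exponent $\alpha=\log2/\log H<1$.\end{proof}

Keep $\varphi,\alpha,x_0,y_0$ from this proof, and let $I=[\frac1{16},\frac3{16}]$. There are discs of some small radius $\kappa>0$ about $x_0$ and $y_0$ on which $\varphi<\frac1{16}$ and $\varphi>\frac3{16}$, respectively. For $t\in I$, some component $K_t$ of $\varphi^{-1}(t)$ separates $x_0$ from $y_0$. It then separates the two discs, so $\diam K_t\geq\kappa$. There are only countably many Fatou components, so $K_t\subset J$ for all but countably many $t\in I$.

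We conclude with Pansu's length--volume argument \cite{pan,mt}. Let $d'$ be a metric on $J$ which is quasisymmetrically equivalent to $\chi$, and put
$$p=\frac2{2-\alpha}>1.$$
By compactness, the continua $K_t\subset J$ have $d'$-diameter at least some $\kappa'>0$.

Consider a finite cover of $J$ by open $d'$-balls of radius less than $\kappa'/6$. By the Vitali covering lemma, it has pairwise disjoint members, with centers $x_i$ and radii $r_i$, whose concentric balls $B_i$ of radii $3r_i$ cover $J$. There are at least two of these. Put $s_i=\sup_{y\in B_i}\chi(x_i,y)$.

If $j\neq i$ and $y\in B_i$, then $d'(x_i,y)\leq3r_i\leq3d'(x_i,x_j)$. Quasisymmetry gives $s_i\leq H'\chi(x_i,x_j)$, where $H'\geq1$ depends only on $d'$. So the open spherical discs of radii $s_i/(2H')$ about the points $x_i$ are pairwise disjoint. Comparing areas gives
$$\textstyle\sum_is_i^2\leq C,$$
where $C$ denotes various constants independent of the cover.

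Each set $\varphi(B_i)$ lies in an interval $I_i$ of length at most $Cs_i^\alpha$. For all but countably many $t\in I$, the continuum $K_t$ is covered by the balls $B_i$ with $t\in I_i$. Hence $\kappa'\leq\sum_{i:\,t\in I_i}6r_i$. Integrate over $I$ and apply H\"older's inequality, noting that $\frac1p+\frac\alpha2=1$:
$$\frac{\kappa'}8\leq C\sum_ir_is_i^\alpha\leq C\Big(\sum_ir_i^p\Big)^{1/p}\Big(\sum_is_i^2\Big)^{\alpha/2}\leq C\Big(\sum_ir_i^p\Big)^{1/p}.$$
Therefore $(J,d')$ has positive $p$-dimensional Hausdorff measure. Since $p$ does not depend on $d'$, we obtain $\Cdim J\geq p>1$. So (d) implies (a), and Theorem \ref{t1} follows. \hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{car1} M. Carrasco Piaggio, On the conformal gauge of a compact metric space, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013), 495--548.

\bibitem{car2} M. Carrasco Piaggio, Conformal dimension and canonical splittings of hyperbolic groups, Geom. Funct. Anal. 24 (2014), 922--945.

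\bibitem{cm} M. Carrasco and J. M. Mackay, Conformal dimension of hyperbolic groups that split over elementary subgroups, Invent. Math. 227 (2022), 795--854.

\bibitem{dhs} D. Dudko, M. Hlushchanka and D. Schleicher, A canonical decomposition of postcritically finite rational maps and their maximal expanding quotients, arXiv:2209.02800.

\bibitem{kl} S. Keith and T. Laakso, Conformal Assouad dimension and modulus, Geom. Funct. Anal. 14 (2004), 1278--1321.

\bibitem{kel} J. L. Kelley, General Topology, Van Nostrand, 1955.

\bibitem{kin} K. Kinneberg, Conformal dimension and boundaries of planar domains, Trans. Amer. Math. Soc. 369 (2017), 6511--6536.

\bibitem{kur} K. Kuratowski, Topology, Vol. II, Academic Press, 1968.

\bibitem{lel1} A. Lelek, Some problems concerning curves, Colloq. Math. 23 (1971), 93--98.

\bibitem{lel2} A. Lelek, On the topology of curves II, Fund. Math. 70 (1971), 131--138.

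\bibitem{lip} D. S. Lipham, On the closure of a plane ray that limits onto itself, arXiv:2509.13598.

\bibitem{bur} D. Lipham, J. van Mill, M. Tuncali, E. Tymchatyn and K. Valkenburg, Buried points of plane continua, arXiv:2401.10206.

\bibitem{mt} J. M. Mackay and J. T. Tyson, Conformal Dimension: Theory and Application, Amer. Math. Soc., 2010.

\bibitem{man} R. Ma\~n\'e, On a theorem of Fatou, Bol. Soc. Brasil. Mat. 24 (1993), 1--11.

\bibitem{mdr} R. Ma\~n\'e and L. F. da Rocha, Julia sets are uniformly perfect, Proc. Amer. Math. Soc. 116 (1992), 251--257.

\bibitem{mcm} C. T. McMullen, Hausdorff dimension and conformal dynamics II: Geometrically finite rational maps, Comment. Math. Helv. 75 (2000), 535--593.

\bibitem{mil} J. Milnor, Dynamics in One Complex Variable, 3rd ed., Princeton Univ. Press, 2006.

\bibitem{minc} P. Minc, Countable subsets of Suslinian continua, Fund. Math. 124 (1984), 123--129.

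\bibitem{mur} M. Murugan, Conformal Assouad dimension as the critical exponent for combinatorial modulus, Ann. Fenn. Math. 48 (2023), 453--491.

\bibitem{nad} S. B. Nadler, Jr., Continuum Theory: An Introduction, Marcel Dekker, 1992.

\bibitem{nek} V. Nekrashevych, Polytopal substitutions and conformal dimension, arXiv:2610.31530.

\bibitem{pan} P. Pansu, Dimension conforme et sph\`ere \`a l'infini des vari\'et\'es \`a courbure n\'egative, Ann. Acad. Sci. Fenn. Ser. A I Math. 14 (1989), 177--212.

\bibitem{park} I. Park, Julia sets with Ahlfors-regular conformal dimension one, arXiv:2209.13384.

\bibitem{pt} K. M. Pilgrim and D. P. Thurston, Ahlfors-regular conformal dimension and energies of graph maps, arXiv:2112.09041.

\bibitem{st} M. Shishikura and Tan Lei, An alternative proof of Ma\~n\'e's theorem on non-expanding Julia sets, in: The Mandelbrot Set, Theme and Variations, Cambridge Univ. Press, 2000, 265--279.

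\end{thebibliography}

\end{document}
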